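\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CA}{{\mathcal A}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\HH}{{\mathsf H}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\BD}{BD}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{VP}{Variational Principle}
\newtheorem*{MS}{Mazurkiewicz--Sierpi\'nski Theorem}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Almost homoclinic pairs in positive-entropy systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a homeomorphism of a compact metric space and $\mu$ an ergodic
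measure of positive entropy. We prove that for $\mu$-almost every $x$ there
are uncountably many $y$ such that $d(T^nx,T^ny)\to 0$ as $n\to+\infty$ and
such that, for every $\epsilon>0$, the set of all $n\in\Z$ with
$d(T^nx,T^ny)>\epsilon$ has Banach density zero. These pairs can be taken
Li-Yorke for $T^{-1}$, non-recurrent, and inside any given set of full
measure. The result holds for actions of all countably infinite amenable
groups. An example shows that zero Banach density can be replaced neither by
any prescribed rate of decay of the density, nor by convergence of the sum of
reciprocals.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By a \emph{topological dynamical system} $(X,G)$ we mean a compact metric
space $X$, with a distance $d\leq 1$, on which a countably infinite amenable
group $G$ acts by homeomorphisms. When $G=\Z$ we write $(X,T)$. The results
are already new in this case, which the reader may keep in mind throughout.

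The long-term behaviour of a pair $(x,y)\in X\times X$ is recorded by the sets
$$
D_\epsilon(x,y)=\{g\in G;\ d(gx,gy)>\epsilon\}\ ,\qquad \epsilon>0\ .
$$
The pair is \emph{proper} if $x\neq y$. It is \emph{homoclinic} if all these
sets are finite, and \emph{Banach proximal} if they all have Banach density
zero (see \cite{LT,Ha}). It is \emph{recurrent} if its orbit visits each of
its neighbourhoods infinitely many times. When $G=\Z$ the pair is
\emph{asymptotic} if each $D_\epsilon(x,y)$ is bounded above, and
\emph{Li-Yorke} if it is not asymptotic although
$\liminf_{n\to+\infty}d(T^nx,T^ny)=0$.

Blanchard, Host and Ruette \cite{BHR} proved that for an ergodic measure of
positive entropy on $(X,T)$ almost every point belongs to uncountably many
pairs that are asymptotic for $T$ and Li-Yorke for $T^{-1}$. Their theorem has
been extended to certain orderable amenable groups by Huang, Xu and Yi
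\cite{HXY} and by Bu{\l}atek, Kami\'nski and Szyma\'nski \cite{BKS}, then to
all amenable groups by Downarowicz and Wi\c{e}cek \cite{DW}, who use random
orders of type $\Z$, called multiorders. In each case the two orbits are shown
to come together on one side of an order. On the other side the emphasis has
been on chaotic behaviour, as in \cite{HLY}.

One cannot ask for convergence on both sides: positive entropy does not imply
the existence of proper homoclinic pairs \cite[Example 3.4]{LS}. Two weaker
two-sided statements are known for $G=\Z$. First, every set of full measure
contains a proper pair for which the averages of $d(T^nx,T^ny)$ over $[-N,N]$
tend to $0$; this is due to Ornstein and Weiss \cite{OW} when the entropy is
finite and to Hochman \cite{Ho} when it is infinite. Second, there is a pair
which is not recurrent; this was proved by Hochman \cite{Ho} in answer to a
question of Weiss.

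Here we show that the pairs of \cite{BHR} can be made homoclinic up to a set
of times of zero \emph{Banach} density. For almost every $x$ there are
uncountably many $y$ such that $d(T^nx,T^ny)\to 0$ as $n\to+\infty$ and
\begin{equation}
\label{eq:banach}
\lim_{N\to\infty}\ \frac1N\ \sup_{M\in\Z}\
\bigl|D_\epsilon(x,y)\cap[M,M+N)\bigr|=0\qquad\text{for every }\epsilon>0\ .
\end{equation}
We call such pairs \emph{almost homoclinic}. The same pairs can be required to
be Li-Yorke for $T^{-1}$, to be non-recurrent and to lie in a given set of
full measure. Thus one pair has all the properties found separately in
\cite{BHR}, \cite{OW} and \cite{Ho}, and it satisfies the uniform
estimate~\eqref{eq:banach} besides.

All this is proved for an arbitrary amenable group. The role of time is played
by a real function on $G$ with stationary increments, which we call a
\emph{height}. Homomorphisms to $\R$ and multiorders are examples, so the
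existence theorem of \cite{DW} is a particular case. The height may also be
$0$, and one then gets a statement in which no order appears: \emph{every
action of positive entropy has a proper pair which is Banach proximal and not
recurrent}. We know of no earlier proof of the existence of proper Banach
proximal pairs, even for $G=\Z$.

It is natural to hope for more than \eqref{eq:banach}, either a rate of
convergence or the finiteness of $\sum 1/(1+|n|)$ over $D_\epsilon(x,y)$. We
show that both hopes are false, however slow the rate.

Section~\ref{sec:back} recalls some definitions and gives a uniform version of
Kieffer's entropy formula. In Section~\ref{sec:existence} it is used to build a
$\sigma$-algebra whose atoms consist of almost homoclinic points. A first
existence statement follows, with applications to factors and to entropy
pairs. Section~\ref{sec:uncountable} deals with instability, non-recurrence
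and uncountability; it contains the main result, Proposition~\ref{prop:main}.
The counterexample is in Section~\ref{sec:example}.

The method owes to \cite{RS} and \cite{BHR} the idea of bringing in finer and
finer partitions, each so far away that little entropy is lost. The difference
is that each partition is now also observed on most of the other side of the
order, namely off a sparse random set. The Pinsker formula does not control
this loss, and Lemma~\ref{lemma:kieffer} takes its place. That lemma depends
on amenability, and we prove nothing about sofic or Rokhlin entropy for
non-amenable groups.

\section{Background}
\label{sec:back}

General references are \cite{KL} for amenable groups and their entropy theory
and \cite{Ke} for analytic sets. Measures are Borel probability measures,
completed when necessary.

\subsection{Banach density}

The unit of $G$ is $e$. We fix a F{\o}lner sequence $(F_n)$, so that
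$|gF_n\triangle F_n|/|F_n|\to0$ for every $g\in G$. The \emph{(upper) Banach
density} of $D\subset G$ is
\begin{equation}
\label{eq:BD}
\BD(D)=\lim_{n\to\infty}\ \sup_{g\in G}\frac{|D\cap F_ng|}{|F_n|}
=\inf_F\ \sup_{g\in G}\frac{|D\cap Fg|}{|F|}\ ,
\end{equation}
where $F$ ranges over the non-empty finite subsets of $G$. The limit exists
and equals the infimum because
$\sum_{f\in F}|D\cap fF_ng|=\sum_{u\in F_n}|D\cap Fug|$, and each term on the
left is $|D\cap F_ng|+o(|F_n|)$, uniformly in $g$. The first expression shows
that $\BD$ is subadditive and vanishes on finite sets.

\subsection{Partitions and entropy}

Partitions of $X$ are finite and Borel. We put $\CP^g=g^{-1}\CP$, and for
$S\subset G$ we denote by $\CP^S$ the $\sigma$-algebra generated by the
$\CP^g$, $g\in S$. For an invariant measure $\mu$,
$$
h_\mu(\CP)=\lim_{n\to\infty}\frac{H_\mu(\CP^{F_n})}{|F_n|}\ ,\qquad
h_\mu(X,G)=\sup_\CP h_\mu(\CP)\ .
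$$
The \emph{Pinsker $\sigma$-algebra} $\Pi_\mu$ consists of the sets $A$ with
$h_\mu(\{A,X\setminus A\})=0$. We write $\HH(t)=-t\log t-(1-t)\log(1-t)$.

\begin{VP}
The topological entropy $h(X,G)$ is the supremum of $h_\mu(X,G)$ over the
invariant measures $\mu$, and also over the ergodic ones.
\end{VP}

We shall meet $\sigma$-algebras $\bigvee_k\CQ_k^{S_k}$ in which the sets $S_k$
are random. By the martingale theorem, the conditional probabilities, measures
and entropies relative to such a $\sigma$-algebra are limits of the
corresponding quantities for finite partitions. We always take versions that
are jointly measurable in the point and in the random parameter. Almost every
conditional measure is carried by an atom of the $\sigma$-algebra.

\subsection{Heights}

A \emph{height} is a function $\varphi\colon G\to\R$ with $\varphi(e)=0$. The
group acts on the Polish space $\Phi$ of heights by
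$$
(g\varphi)(u)=\varphi(ug)-\varphi(g)\ .
$$
The fixed points of this action are the homomorphisms $G\to\R$. An order of
type $\Z$ on $G$ defines a height, namely the position of $u$ counted from
$e$. In this way a multiorder in the sense of \cite{DW} is an invariant
measure on $\Phi$.

\begin{definition}
A pair $(x,y)$ is \emph{almost homoclinic} for the height $\varphi$ if, for
every $\epsilon>0$, the set $D_\epsilon(x,y)$ has Banach density zero and
$\varphi$ is bounded above on it.
\end{definition}

This is a Borel equivalence relation. For $\varphi=0$ it is Banach
proximality. For $G=\Z$ and $\varphi(n)=n$ it is the notion used in the
Introduction.

Let $m$ be an invariant measure on $X\times\Phi$, and let $(m_\varphi)$ be its
disintegration over $\Phi$. The $m_\varphi$ are measures on $X$, and
$gm_\varphi=m_{g\varphi}$ almost surely. From now on $\varphi$ is a random
height whose law is the projection of $m$ on $\Phi$, and $H_\varphi$ is entropy
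computed with $m_\varphi$. Put
$$
h_m(\CQ)=\limsup_{n\to\infty}\frac{\E\,H_\varphi(\CQ^{F_n})}{|F_n|}\ .
$$
If $m$ is a product $\mu\otimes\nu$ then $m_\varphi=\mu$ and
$h_m(\CQ)=h_\mu(\CQ)$.

\subsection{A uniform entropy formula}

Entropy can be computed by conditioning on the past of an invariant random
order; this goes back to Kieffer \cite{Ki}, see also \cite{AMR}. What we need
is that the past can be cut down to a finite window which does not depend on
the order.

Let $(\CQ_j;\,j\in J)$ be a finite family of partitions and
$\CQ=\bigvee_j\CQ_j$. Let $g\in G$ act on $J\times G$ by
$(j,u)\mapsto(j,ug^{-1})$. A \emph{schedule} is a random total order $\lhd$ on
$J\times G$, defined on the same probability space as $\varphi$, such that the
law of $(\varphi,\lhd)$ is invariant. For $K\subset G$ put
$$
\CA_{j,g}(K)=\bigvee\bigl\{\CQ_i^u;\ u\in K,\ (i,u)\lhd(j,g)\bigr\}\ ,\qquad
s_j(K)=\E\,H_\varphi\bigl(\CQ_j\mid\CA_{j,e}(K)\bigr)\ .
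$$
The number $s_j(K)$ decreases when $K$ increases.

\begin{lemma}
\label{lemma:kieffer}
i) For every schedule, $\sum_js_j(G)\geq h_m(\CQ)$.

ii) For every $\gamma>0$ there is a finite set $K\subset G$ such that
$s_j(K)\leq s_j(G)+\gamma$ for every $j\in J$ and \emph{every} schedule.
\end{lemma}

\begin{proof}
By invariance, $\E\,H_\varphi(\CQ_j^g\mid\CA_{j,g}(F))=s_j(Fg^{-1})$. For
finite $F$, the chain rule applied along the order $\lhd$ therefore gives
\begin{equation}
\label{eq:chain}
\E\,H_\varphi(\CQ^F)=\sum_{g\in F}\sum_{j\in J}s_j(Fg^{-1})\ .
\end{equation}

i) Let $K$ be finite. The proportion of $g\in F_n$ such that
$K\subset F_ng^{-1}$ tends to $1$, and the $s_j$ are bounded. So
\eqref{eq:chain} yields $h_m(\CQ)\leq\sum_js_j(K)$. Let $K$ increase to $G$
and use the martingale theorem.

ii) Choose $F=F_n$ with $\E\,H_\varphi(\CQ^F)\leq(h_m(\CQ)+\gamma)|F|$ and put
$K=FF^{-1}$. No schedule is involved in this choice. Since $Fg^{-1}\subset K$
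for $g\in F$, it follows from \eqref{eq:chain} and i) that
$$
\sum_js_j(K)\leq h_m(\CQ)+\gamma\leq\sum_js_j(G)+\gamma\ .
$$
Each difference $s_j(K)-s_j(G)$ is non-negative, so each is at most $\gamma$.
\end{proof}

\section{Existence of almost homoclinic pairs}
\label{sec:existence}

\subsection{Sparse random sets}

The pairs will be allowed to separate only inside random sets which are sparse
on a large scale but are made of big clusters. The clusters come from the
familiar device of selecting the smallest label in a window.

\begin{lemma}
\label{lemma:sparse}
Let $0<\eta<1$, $0<\gamma\leq1$, and let $K\subset G$ be finite. There is a
random subset $C$ of $G$ with the following properties.

i) $C$ and $Cg$ have the same law for all $g$. For every finite $S\subset G$
there is a finite $W\subset G$ such that $C\cap S$ and $C\setminus W$ are
independent.

ii) There is a non-empty, non-random finite set $F$ such that
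$|C\cap Fg|\leq\eta|F|$ for all $g\in G$. In particular $\BD(C)\leq\eta$.

iii) $\PP(e\in C)\geq\eta/4$ and $\PP(K\not\subset C\mid e\in C)\leq\gamma$.
\end{lemma}

\begin{proof}
We may assume that $e\in K$. Put $\theta=\gamma\eta/8$ and take $A=F_n^{-1}$,
with $n$ so large that $\sum_{k\in K}|Ak\triangle A|\leq\theta|A|$. Let $U_g$,
$\xi_g$ ($g\in G$) be independent random variables, $U_g$ being uniform in
$[0,1]$ and $\xi_g\in\{0,1\}$ having mean $\eta/2$. Let $\pi(g)$ be the point
of $Ag$ where $U$ is smallest, and
$$
C'=\{g\in G;\ \xi_{\pi(g)}=1\}\ .
$$
One has $\pi(k)=\pi(e)$ as soon as the minimum of $U$ on $Ak\cup A$ is reached
in $Ak\cap A$. Hence $\pi$ is constant on $K$ with probability at least
$1-\theta$.

Choose $N$ with $|K|\,N\exp(-\eta^2N/2)\leq\theta$. As $G$ is infinite, there
is a set $F$ with $N$ elements such that the sets $Af$, $f\in F$, are
disjoint. For each $g$ the variable $|C'\cap Fg|$ is then binomial with
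parameters $N$ and $\eta/2$. Call $Fg$ \emph{crowded} if this variable exceeds
$\eta N$. By Hoeffding's inequality this happens with probability at most
$\exp(-\eta^2N/2)$. Let $C$ be obtained by removing all crowded translates of
$F$ from $C'$. Then ii) holds.

A point lies in $N$ translates $Fg$, so $K$ meets a crowded one with
probability at most $\theta$. Thus $\PP(e\in C)\geq\eta/2-\theta\geq\eta/4$
and $\PP(e\in C,\ K\not\subset C)\leq2\theta$, which gives iii).

The construction commutes with right translations. The event $u\in C$ depends
only on the variables indexed by $Lu$, where $L=AFF^{-1}$. So i) holds with
$W=L^{-1}LS$.
\end{proof}

\subsection{Construction of the $\sigma$-algebras}
\label{subsec:construction}

The data are an invariant measure $m$ on $X\times\Phi$, a partition $\CP$ and
two numbers $\gamma,\eta\in(0,1)$. For $k\geq0$ put $\eta_k=2^{-k-1}\eta$, and
let $\CQ_k$ be a partition into sets of diameter at most $\eta_k$.

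We are going to choose numbers $t_k\geq0$ and random sets $C_k$, where $C_k$
is given by Lemma~\ref{lemma:sparse} with $\eta_k$ in place of $\eta$. Let
$V=(V_g;\,g\in G)$ be independent uniform labels, and
$$
\omega=(\varphi,V,C_0,C_1,\dots)\ .
$$
Denote by $\PP$ the law of $\omega$ for which all these components are
independent. For $g\in G$ let $\PP_g$ be the product law in which the law of
each $C_k$ is replaced by its conditional law given $g\in C_k$. Expectation
under $\PP_g$ is written $\E_g$.

Write $u\succ g$ when $\varphi(u)>\varphi(g)$, or when $\varphi(u)=\varphi(g)$
and $V_u>V_g$. This is almost surely a total order on $G$. Put
$$
R_k(g)=(G\setminus C_k)\cup\{u;\ \varphi(u)>\varphi(g)+t_k\}\ ,\qquad
\CF_g=\CP^{\{u;\,u\succ g\}}\vee\bigvee_{k\geq0}\CQ_k^{R_k(g)}\ .
$$
These $\sigma$-algebras depend on $\omega$, and
\begin{equation}
\label{eq:monotone}
\CF_u\vee\CP^u\subset\CF_v\quad\text{whenever }v\prec u\ .
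\end{equation}
If $x$ and $y$ lie in the same atom of $\CF_g$, then
$$
D_{\eta_k}(x,y)\subset C_k\cap\{u;\ \varphi(u)\leq\varphi(g)+t_k\}
\quad\text{for all }k\ .
$$
Since $\BD(C_k)\leq\eta_k\to0$, \emph{the pair $(x,y)$ is almost homoclinic
for $\varphi$}. The next lemma says that these atoms can nevertheless be
large.

\begin{lemma}
\label{lemma:construction}
The numbers $t_k$ and the laws of the sets $C_k$ can be chosen so that

i) $\E_e\,H_\varphi(\CP\mid\CF_e)\geq h_m(\CP)-\gamma$;

ii) the set $E=\bigcap_{k\geq0}C_k$ is $\PP_e$-almost surely infinite.
\end{lemma}

\begin{proof}
For $n\geq0$ put $E_n=\bigcap_{k<n}C_k$, with $E_0=G$, and
$$
\CF^{(n)}=\CP^{\{u;\,u\succ e\}}\vee\bigvee_{k<n}\CQ_k^{R_k(e)}\ ,\qquad
f_n=\E_e\,H_\varphi(\CP\mid\CF^{(n)})\ .
$$
These depend only on the choices made for $k<n$. For functions of
$(\varphi,V,C_0,\dots,C_{n-1})$, the law $\PP_e$ is just
$\PP(\,\cdot\mid e\in E_n)$. Lemma~\ref{lemma:kieffer}~i), applied to the
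single partition $\CP$, gives $f_0\geq h_m(\CP)$.

Suppose that $C_k$ and $t_k$ have been chosen for $k<n$. Put
$\gamma_n=2^{-n-2}\gamma$ and $q_n=\prod_{k\leq n}(\eta_k/4)$. Apply
Lemma~\ref{lemma:kieffer}~ii) with $J=\{*,0,\dots,n\}$, $\CQ_*=\CP$, and
$\gamma_nq_n$ in place of $\gamma$. We get a finite set $K_n$, which we are
free to enlarge. Under $\PP$ the law of $E_n$ is invariant by right
translations, so $E_n$ is almost surely empty or infinite. We may therefore
assume that $K_n$ contains $K_{n-1}$ (if $n\geq1$) and that
\begin{equation}
\label{eq:many}
\PP_e\bigl(|E_n\cap K_n|<n\bigr)\leq2^{-n}\ .
\end{equation}
Only now do we choose $C_n$, by Lemma~\ref{lemma:sparse}, and $t_n$, in such a
way that the event
$$
\Lambda_n=\{K_n\not\subset C_n\}\cup\{\max_{K_n}\varphi>t_n\}
$$
satisfies $\PP_e(\Lambda_n)\leq\gamma_n/(1+\log|\CP|)$.

Give a \emph{date} to each element of $J\times G$:
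$$
\tau(*,u)=-\varphi(u)\ ,\qquad
\tau(k,u)=\begin{cases}t_k-\varphi(u)&\text{if }u\in C_k\ ,\\
-\infty&\text{otherwise.}\end{cases}
$$
Order $J\times G$ by increasing dates. Ties are broken first by the order
$*,0,\dots,n$ on $J$, then by decreasing values of $V_u$. A translation moves
all finite dates by the same constant, so under $\PP$ this order is a
schedule. The predecessors of $(*,e)$ are the $(*,u)$ with $u\succ e$ and the
$(k,u)$ with $u\in R_k(e)$. Hence $\CA_{*,e}(G)=\CF^{(n+1)}$.

By the choice of $K_n$, the non-negative random variable
$$
H_\varphi\bigl(\CP\mid\CA_{*,e}(K_n)\bigr)
-H_\varphi\bigl(\CP\mid\CF^{(n+1)}\bigr)
$$
has expectation at most $\gamma_nq_n$ under $\PP$. As
$\PP(e\in E_{n+1})\geq q_n$, its expectation under $\PP_e$ is at most
$\gamma_n$. On the other hand, outside $\Lambda_n$ the set $R_n(e)$ does not
meet $K_n$, and then $\CA_{*,e}(K_n)\subset\CF^{(n)}$. Therefore
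$$
f_{n+1}\geq\E_e\,H_\varphi\bigl(\CP\mid\CA_{*,e}(K_n)\bigr)-\gamma_n
\geq f_n-\PP_e(\Lambda_n)\log|\CP|-\gamma_n\geq f_n-2\gamma_n\ .
$$
This completes the induction. Since $\sum_n2\gamma_n=\gamma$ and $\CF^{(n)}$
increases to $\CF_e$, assertion i) follows from the martingale theorem and
dominated convergence.

By \eqref{eq:many} and the Borel--Cantelli lemma, $\PP_e$-almost surely one
has $|E_n\cap K_n|\geq n$ and $K_n\subset C_n$ for all large $n$. The sets
$K_n$ increase, so $E_n\cap K_n\subset E$ for all large $n$. This proves ii).
\end{proof}

\subsection{Application to factors and entropy pairs}

In this subsection the height is a fixed homomorphism $\varphi\colon G\to\R$,
possibly $0$. A set is \emph{saturated} if it is a union of equivalence
classes of the almost homoclinic relation.

\begin{proposition}
\label{prop:pinsker}
For every invariant measure $\mu$, every saturated $\mu$-measurable set
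belongs to $\Pi_\mu$. In particular a system of positive topological entropy
has proper almost homoclinic pairs.
\end{proposition}

\begin{proof}
Let $A$ be such a set, and let $\CP$ be a partition equal to
$\{A,X\setminus A\}$ up to null sets. Carry out the construction with
$m=\mu\otimes\delta_\varphi$. The set $A$ is a union of atoms of $\CF_e$, so
almost every conditional measure gives it mass $0$ or $1$. Thus
$H_\mu(\CP\mid\CF_e)=0$, and $h_\mu(\CP)\leq\gamma$ by
Lemma~\ref{lemma:construction}. As $\gamma$ is arbitrary, $A\in\Pi_\mu$.

If there is no proper almost homoclinic pair then every set is saturated, and
$h(X,G)=0$ by the Variational Principle.
\end{proof}

A proper pair $(x_1,x_2)$ is an \emph{entropy pair for $\mu$} \cite{BHM} if
$h_\mu(\{A,X\setminus A\})>0$ for every Borel set $A$ such that $x_1$ is
interior to $A$ and $x_2$ is interior to $X\setminus A$. For $G=\Z$ and
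asymptotic pairs, the two statements below are in \cite{BHR}.

\begin{corollary}
i) If a topological factor map $\pi\colon(X,G)\to(Y,G)$ identifies the two
points of every almost homoclinic pair, then $h(Y,G)=0$.

ii) Every entropy pair for an invariant measure is a limit of almost
homoclinic pairs.
\end{corollary}

\begin{proof}
i) By amenability every invariant measure on $Y$ lifts to an invariant measure
on $X$. Preimages of Borel sets of $Y$ are saturated, so the measure on $Y$
has entropy $0$. Apply the Variational Principle.

ii) Suppose that $U_1,U_2$ are open neighbourhoods of $x_1,x_2$ and that
$U_1\times U_2$ contains no almost homoclinic pair. The smallest saturated set
$A\supset U_1$ is analytic, hence $\mu$-measurable, and does not meet $U_2$.
Take a Borel set $A'$ with $U_1\subset A'\subset A$ and $\mu(A\setminus A')=0$.
Then $A'\in\Pi_\mu$, so $(x_1,x_2)$ is not an entropy pair for $\mu$.
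\end{proof}

\section{Instability, non-recurrence and uncountability}
\label{sec:uncountable}

In this section $\mu$ is an ergodic measure of positive entropy.

\subsection{Two separated sets}
\label{subsec:two-sets}

By subadditivity of entropy there is a two-set partition $\{A_1',A_2'\}$ with
entropy $h>0$. Let $A_i\subset A_i'$ be non-empty compact sets,
$A_0=X\setminus(A_1\cup A_2)$ and $\CP=\{A_0,A_1,A_2\}$. Then
$h_\mu(\CP)\geq h-\mu(A_0)\log2$. Taking $\mu(A_0)$ small we may assume that
$$
\gamma=\tfrac12\bigl(h_\mu(\CP)-\HH(\mu(A_0))\bigr)>0\ .
$$
Since $\gamma\leq\frac12\log3<\log2$, there is $c\in(0,\frac12)$ with
$\HH(c)=\gamma$. Put
$$
r=\tfrac12\,d(A_1,A_2)\ ,\qquad\delta=\tfrac12\,cr\ .
$$
Every point of $X$ is at distance at least $r$ from $A_1$ or from $A_2$. The
objects $\CP,\gamma,c,r,\delta$ are fixed from now on.

The following is a form of L\'evy's conditional Borel--Cantelli lemma.

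\begin{lemma}
\label{lemma:levy}
Let $\rho$ be a measure on $X$ and $(U,\prec)$ a totally ordered subset of
$G$. Let $(\CF_u;\,u\in U)$ be sub-$\sigma$-algebras
satisfying~\eqref{eq:monotone}, and put
$$
\beta_u=\min_{i=1,2}\rho(u^{-1}A_i\mid\CF_u)\ ,\qquad
Y=\Bigl\{y\in X;\ \sum_{u\in U}\beta_u(y)=\infty\Bigr\}\ .
$$
Then for every $z\in X$, $\rho$-almost every $y\in Y$ satisfies
$d(uy,uz)\geq r$ for infinitely many $u\in U$. In particular $\rho$ has no
atom in $Y$.
\end{lemma}

\begin{proof}
For each $u$ choose $i\in\{1,2\}$ with $d(uz,A_i)\geq r$, and put
$Z_u=u^{-1}A_i$. One has
$$
\E_\rho\bigl(\one_{X\setminus Z_u}\exp\beta_u\mid\CF_u\bigr)
\leq(1-\beta_u)\exp\beta_u\leq1\ .
$$
Let $u_1\succ\dots\succ u_n$ belong to $U$. By \eqref{eq:monotone} we can
condition successively on $\CF_{u_n},\dots,\CF_{u_1}$, which gives
$$
\int\prod_{j=1}^n\one_{X\setminus Z_{u_j}}\exp\beta_{u_j}\,d\rho\leq1\ .
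$$
Let $U'\subset U$ be cofinite. By monotone convergence,
$\exp\sum_{u\in U'}\beta_u$ is integrable on the complement of
$\bigcup_{u\in U'}Z_u$, so this union covers almost all of $Y$. There are
countably many sets $U'$. Hence almost every $y\in Y$ lies in infinitely many
$Z_u$, which is the first assertion. It fails for $y=z$, so that
$\rho(\{z\}\cap Y)=0$.
\end{proof}

Now let $m$ be an invariant measure on $X\times\Phi$ whose projection on $X$
is $\mu$ and such that $h_m(\CP)=h_\mu(\CP)$. Let $0<\eta<1$, and carry out the
construction of Subsection~\ref{subsec:construction} with the data
$m,\CP,\gamma,\eta$. Extend each $\PP_g$ by drawing, given $\omega$, a point
$y\in X$ with law $m_\varphi$. Put
$$
\beta_u=\min_{i=1,2}m_\varphi(u^{-1}A_i\mid\CF_u)(y)\ .
$$
Let $g\in G$ act on $(\omega,y)$ by
$$
(\varphi,(V_u)_u,(C_k)_k,y)\mapsto
(g\varphi,(V_{ug})_u,(C_kg^{-1})_k,gy)\ .
$$
This map sends $\PP_g$ to $\PP_e$. It translates the set $E$, the order
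$\prec$ and the function $u\mapsto\beta_u$ on the right by $g^{-1}$.

\begin{lemma}
\label{lemma:beta}
For every $g\in G$ the following hold.

i) $\E_g\,\beta_g\geq c$.

ii) $\PP_g$-almost surely, $\beta_g>0$ implies
$\sum_{u\preceq g}\beta_u=\infty$.
\end{lemma}

\begin{proof}
By translation we may assume that $g=e$.

i) The entropy of a probability vector $(p_0,p_1,p_2)$ is at most
$\HH(p_0)+\HH(\min(p_1,p_2))$. By Lemma~\ref{lemma:construction}~i) and the
concavity of $\HH$,
$$
h_\mu(\CP)-\gamma\leq\E_e\,H_\varphi(\CP\mid\CF_e)
\leq\HH(\mu(A_0))+\HH(\E_e\,\beta_e)\ .
$$
Thus $\HH(\E_e\,\beta_e)\geq\gamma=\HH(c)$, and so $\E_e\,\beta_e\geq c$.

ii) We use a mass transport argument, as in \cite{BLPS}. For $u\in G$, the
restriction of $\PP_e$ to $\{u\in E\}$ equals the restriction of $\PP_u$ to
$\{e\in E\}$. Indeed in both cases the $k$-th factor is the law of $C_k$
restricted to $\{e,u\in C_k\}$ and divided by
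$\PP(e\in C_k)=\PP(u\in C_k)$.

Fix $\theta>0$ and put $S=\{u\in E;\ \beta_u\geq\theta\}$. Let $M_u$ be the
event that $u$ is the least element of $S$ for $\prec$. By the above and a
translation by $u$,
\begin{equation}
\label{eq:transport}
\PP_e(M_u)=\PP_u(M_u,\ e\in E)=\PP_e(M_e,\ u^{-1}\in E)\ .
\end{equation}
The events $M_u$ are disjoint, so summing over $u$ gives
$\E_e(\one_{M_e}|E|)\leq1$. As $E$ is almost surely infinite,
$\PP_e(M_e)=0$, and then $\PP_e(M_u)=0$ for all $u$ by \eqref{eq:transport}.
So almost surely $S$ has no least element. When $\beta_e\geq\theta$ the set
$S$ contains $e$, and therefore contains infinitely many $u\prec e$. Let
$\theta$ tend to $0$ along a sequence.
\end{proof}

\subsection{There are uncountably many almost homoclinic pairs}

When $\nu$ is an invariant measure on $\Phi$, the product $\mu\otimes\nu$ need
not be ergodic. This is the reason why general measures $m$ were allowed.

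\begin{lemma}
\label{lemma:invariant}
Let $B\subset X\times\Phi$ be an invariant set with
$b=\mu\otimes\nu(B)>0$, and let $m$ be $\mu\otimes\nu$ conditioned on $B$. The
projection of $m$ on $X$ is $\mu$, and $h_m(\CP)=h_\mu(\CP)$.
\end{lemma}

\begin{proof}
Assume that $b<1$, and let $m'$ be $\mu\otimes\nu$ conditioned on the
complement of $B$. The projections of $m$ and $m'$ on $X$ are invariant and
absolutely continuous with respect to $\mu$, hence equal to $\mu$. For finite
$F$ it follows that $H_m(\CP^F\mid\Phi)$ and $H_{m'}(\CP^F\mid\Phi)$ are at
most $H_\mu(\CP^F)$. Also
$$
H_\mu(\CP^F)=H_{\mu\otimes\nu}(\CP^F\mid\Phi)
\leq\log2+b\,H_m(\CP^F\mid\Phi)+(1-b)\,H_{m'}(\CP^F\mid\Phi)\ .
$$
Hence $0\leq H_\mu(\CP^F)-H_m(\CP^F\mid\Phi)\leq b^{-1}\log2$. Since
$H_m(\CP^F\mid\Phi)=\E\,H_\varphi(\CP^F)$, the result follows.
\end{proof}

Measurability is ensured by the following fact \cite[Theorem 29.19]{Ke}.

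\begin{MS}
If $A$ is a Borel subset of a product of two Polish spaces, the set of points
of the first space over which the section of $A$ is uncountable is analytic.
\end{MS}

For a non-empty finite set $F\subset G$ write
$d_F(x,y)=\frac1{|F|}\sum_{f\in F}d(fx,fy)$.

\begin{proposition}
\label{prop:main}
Let $\mu$ be an ergodic measure of positive entropy on $(X,G)$. There is
$\delta>0$ with the following property. Let $\nu$ be an invariant measure on
$\Phi$, let $X'\subset X$ be a Borel set with $\mu(X')=1$, and let $\eta>0$.
Then for $\mu\otimes\nu$-almost every $(x,\varphi)$ there are uncountably many
$y\in X'$ such that

i) $(x,y)$ is almost homoclinic for $\varphi$;

ii) $d(gx,gy)\geq\delta$ for infinitely many $g\in G$;

iii) for some finite set $F\subset G$ one has $d_F(x,y)>\delta$, while
$d_F(gx,gy)\leq\eta$ for all but finitely many $g\in G$.

\noindent
When $\eta\leq\delta$ these pairs are not recurrent.
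\end{proposition}

\begin{proof}
Let $\delta$ be as in Subsection~\ref{subsec:two-sets}. The last assertion
follows from iii), since $\{d_F>\delta\}$ is a neighbourhood of $(x,y)$.

We may assume that $\eta<1$ and, replacing $X'$ by $\bigcap_ggX'$, that $X'$
is invariant. Let $\Gamma$ be the set of points $(x,\varphi)$ for which the
conclusion holds. Conditions i)--iii) are Borel in $(x,\varphi,y)$, so
$\Gamma$ is analytic. They pass from $(x,\varphi,y)$ to $(gx,g\varphi,gy)$,
with $Fg^{-1}$ in place of $F$, so $\Gamma$ is invariant.

Suppose that the complement of $\Gamma$ has positive measure, and let $m$ be
$\mu\otimes\nu$ conditioned on it. By Lemma~\ref{lemma:invariant} the results
of Subsection~\ref{subsec:two-sets} apply to $m$, and we keep the notation
used there. We reach a contradiction by proving that $m(\Gamma)>0$.

\smallskip
\emph{A coarser $\sigma$-algebra.} Let $F$ be the set attached to $C_0$ by
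Lemma~\ref{lemma:sparse}~ii). For each $k$ choose a finite set $W_k$ such that
$C_k\cap F$ and $C_k\setminus W_k$ are independent. Then the law of
$$
\omega'=(\varphi,\ C_0\cup W_0,\ C_1\cup W_1,\ \dots)
$$
under $\PP_g$ \emph{is the same for all $g\in F$}. Put
$$
R_k'=\bigl(G\setminus(C_k\cup W_k)\bigr)\cup
\{u;\ \varphi(u)>\max_F\varphi+t_k\}\ ,\qquad
\CG=\bigvee_{k\geq0}\CQ_k^{R_k'}\ .
$$
The $\sigma$-algebra $\CG$ depends only on $\omega'$, and
\begin{equation}
\label{eq:coarser}
\CG\subset\CF_u\quad\text{whenever }u\preceq g\text{ for some }g\in F\ .
\end{equation}

If $x$ and $y$ lie in the same atom of $\CG$, then $D_{\eta_k}(x,y)$ does not
meet $R_k'$. Since $\BD(C_k\cup W_k)\leq\eta_k$, the pair $(x,y)$ satisfies
i). Moreover, when $g\notin F^{-1}W_0$ the set $Fg$ does not meet $W_0$, so it
contains at most $\eta_0|F|$ elements of $D_{\eta_0}(x,y)$. Hence
\begin{equation}
\label{eq:light}
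d_F(gx,gy)\leq2\eta_0=\eta\quad\text{for all }g\notin F^{-1}W_0\ .
\end{equation}

\smallskip
\emph{A random pair.} Let $\rho_y$ be the conditional measure of $m_\varphi$
given $\CG$ at the point $y$. Extend $\PP_g$ once more by drawing, given
$(\omega,y)$, a point $x$ with law $\rho_y$. Almost surely $x$ and $y$ lie in
the same atom of $\CG$ and $\rho_x=\rho_y$; call this measure $\rho$. Given
$\omega$ and $\rho$, the points $x$ and $y$ are independent with law $\rho$.
Both $(x,\varphi)$ and $(y,\varphi)$ have law $m$. The law $\lambda$ of
$(\omega',x,y)$ under $\PP_g$ is the same for all $g\in F$. Consider the event
$$
N=\bigl\{\rho(\{y\})=0\ ,\ \text{ and }d(ux,uy)\geq r
\text{ for infinitely many }u\in G\bigr\}\ ,
$$
which depends only on $(\omega',x,y)$.

Fix $g\in F$ and work under $\PP_g$. By \eqref{eq:coarser}, for almost every
$(\omega,\rho)$ and all $u\preceq g$, the conditional probabilities
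$m_\varphi(u^{-1}A_i\mid\CF_u)$ are also the conditional probabilities of
$u^{-1}A_i$ given $\CF_u$ for the measure $\rho$. Apply Lemma~\ref{lemma:levy}
to $\rho$, with $U=\{u;\ u\preceq g\}$ and $z=x$. Together with
Lemma~\ref{lemma:beta}~ii), it shows that $N$ holds almost surely on
$\{\beta_g>0\}$.

Now fix $(\omega,\rho,x)$, and choose $i\in\{1,2\}$ with $d(gx,A_i)\geq r$.
As a function of $y$, $\beta_g$ is $\CF_g$-measurable, so
$$
\rho\bigl(g^{-1}A_i\cap\{\beta_g>0\}\bigr)
=\int_{\{\beta_g>0\}}\rho(g^{-1}A_i\mid\CF_g)\,d\rho
\geq\int\beta_g\,d\rho\ .
$$
Integrating and using Lemma~\ref{lemma:beta}~i), we obtain
$$
\lambda\bigl(N\cap\{d(gx,gy)\geq r\}\bigr)\geq c\qquad
\text{for every }g\in F\ .
$$

\smallskip
\emph{Conclusion.} Averaging over $g\in F$ gives
$\int_Nd_F(x,y)\,d\lambda\geq cr=2\delta$. Therefore $N\cap\{d_F(x,y)>\delta\}$
has positive $\lambda$-measure. Almost surely $y$ belongs to $X'$ and to the
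same atom of $\CG$ as $x$. So, for a set of $(\omega',x)$ of positive measure,
$\rho_x$ gives positive mass to the set of points $y\in X'$ which lie in the
atom of $x$, satisfy $N$, and have $d_F(x,y)>\delta$. Each of these points has
mass $0$ for $\rho_x$, so there are uncountably many of them. They satisfy i),
as noted above. They satisfy ii) because $r\geq\delta$, and iii) by
\eqref{eq:light}. Thus $m(\Gamma)>0$.
\end{proof}

Taking for $\nu$ the Dirac mass at $\varphi(n)=n$ we get the statement
announced in the Introduction.

\begin{corollary}
\label{cor:Z}
Let $\mu$ be an ergodic measure of positive entropy on $(X,T)$. There is
$\delta>0$ such that, whenever $\mu(X')=1$, for $\mu$-almost every $x$ there
are uncountably many $y\in X'$ for which the pair $(x,y)$ is not recurrent,
satisfies \eqref{eq:banach}, and satisfies
\begin{gather*}
\lim_{n\to+\infty}d(T^nx,T^ny)=0\ ;\\
\liminf_{n\to+\infty}d(T^{-n}x,T^{-n}y)=0\ ,\qquad
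\limsup_{n\to+\infty}d(T^{-n}x,T^{-n}y)\geq\delta\ .
\end{gather*}
\end{corollary}

\begin{remark}
In \cite{BHR} the constant $\delta$ is expressed in terms of entropy pairs. We
have not tried to recover that value.
\end{remark}

\begin{remark}
The orders of \cite{HXY} can be treated in the same way. Suppose that $G$ has
a total order $\prec$ invariant by right multiplication, and a cofinal
sequence of elements by which left multiplication is also increasing. Use this
order in Subsection~\ref{subsec:construction}, with $m_\varphi=\mu$. Choose
the $t_k$ in the cofinal sequence, and read $u\succ t_kg$ for
$\varphi(u)>\varphi(g)+t_k$. In the schedule, $(*,u)$ gets the date $u$ and,
for $u\in C_k$, $(k,u)$ gets the date $t_k^{-1}u$. Dates are taken in
decreasing order, after the $(k,u)$ with $u\notin C_k$. Nothing else changes,
and Proposition~\ref{prop:main} holds with each $D_\epsilon(x,y)$ of Banach
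density zero and bounded above for $\prec$.
\end{remark}

\section{The exceptional set of times cannot be made smaller}
\label{sec:example}

The example is made of error-correcting codes imposed at infinitely many
scales. The \emph{weight} of a vector of $\FF_2^N$ is the number of its
non-zero coordinates. We use the Gilbert--Varshamov bound in the following
form.

\begin{lemma}
\label{lemma:GV}
For $N\geq1$ and $0<\kappa<\frac12$ there is a subspace $V(N,\kappa)$ of
$\FF_2^N$, of codimension at most $N\HH(\kappa)/\log2$, whose non-zero vectors
all have weight greater than $\kappa N$.
\end{lemma}

\begin{proof}
Take a maximal subspace with the weight property. By maximality each coset
contains a vector of weight at most $\kappa N$, and there are at most
$\exp(N\HH(\kappa))$ such vectors.
\end{proof}

\begin{proposition}
\label{prop:example}
Let $(a(n))_{n\geq1}$ be any sequence with $a(n)/n\to0$. There is a system
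$(X,T)$ of positive entropy in which, for every proper pair $(x,y)$ and every
small enough $\epsilon>0$,
\begin{gather}
\label{eq:rate}
\bigl|D_\epsilon(x,y)\cap[-n,n]\bigr|\geq a(n)
\quad\text{for infinitely many }n\ ;\\
\label{eq:harmonic}
\sum_{n\in D_\epsilon(x,y)}\frac1{1+|n|}=\infty\ .
\end{gather}
\end{proposition}

\begin{proof}
Choose $\kappa_k\in(0,\frac12)$, $k\geq1$, with
$\sum_k\HH(\kappa_k)\leq\frac14\log2$. Let $M_k$ be a power of $2$ with
$\kappa_k^3M_k\geq k$. Let $\ell_k\geq M_k$ be a power of $2$ with
$a(2\ell_k)\leq\kappa_k\ell_k$. Note that $\ell_k\to\infty$.

Let $\Z_2$ be the group of dyadic integers. Let $T$ act on
$\Z_2\times\FF_2^{\Z}$ by $T(\theta,w)=(\theta+1,\sigma w)$, where
$(\sigma w)_n=w_{n+1}$. Given $\theta$, a \emph{block} is an interval
$[n,n+2^j)$ with $n+\theta\equiv0\bmod2^j$. For each $k$, cut every block of
length $\ell_k$ into $M_k$ consecutive \emph{pieces} of equal length, numbered
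$1,\dots,M_k$. Let $X$ be the set of points $(\theta,w)$ satisfying, for all
$k$, the following two conditions. The second interlaces short codes with
longer ones, in the spirit of \cite{Ta}.
\begin{itemize}
\item[(A$_k$)] The restriction of $w$ to every block of length $\ell_k$
belongs to $V(\ell_k,\kappa_k)$.
\item[(B$_k$)] For $1\leq i\leq M_k$ and every block of length $2^i\ell_k$,
the word read in $w$ on the $i$-th pieces of its $2^i$ sub-blocks of length
$\ell_k$ belongs to $V(2^i\ell_k/M_k,\kappa_k)$.
\end{itemize}
The set $X$ is closed and invariant.

Let us bound its entropy from below. Each of (A$_k$) and (B$_k$) amounts to at
most $\HH(\kappa_k)/\log2$ linear equations per coordinate, so all the
conditions together amount to at most $\frac12$ equation per coordinate. Let
$N$ be a power of $2$. Let $L_K$ be the set of words which appear on a block
of length $N$ in some point satisfying the conditions for $k\leq K$. On a
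block of large length $N'$, at least $2^{N'/2}$ words satisfy these
conditions, and they can be extended by zeros. Hence
$|L_K|^{N'/N}\geq2^{N'/2}$, that is, $|L_K|\geq2^{N/2}$. The finite sets $L_K$
decrease, and by compactness every word in their intersection appears in $X$.
Thus $h(X,T)\geq\frac12\log2$.

Let $x=(\theta,w)$ and $y=(\theta',w')$ be distinct points of $X$. If
$\theta\neq\theta'$ then $D_\epsilon(x,y)=\Z$ for small $\epsilon$, and there
is nothing to prove. Assume that $\theta=\theta'$. Then $v=w-w'$ is non-zero
and satisfies all the conditions. For small $\epsilon$ the set
$D_\epsilon(x,y)$ contains $D=\{n;\ v_n\neq0\}$. Fix $n_0\in D$, take $k$ with
$\ell_k>|n_0|$, and let $I$ be the block of length $\ell_k$ containing $n_0$.
One has $I\subset[-2\ell_k,2\ell_k]$, and by (A$_k$)
$$
|D\cap I|>\kappa_k\ell_k\geq a(2\ell_k)\ .
$$
This proves \eqref{eq:rate}.

The same bound shows that $D$ meets at least $\kappa_kM_k$ pieces of $I$. Let
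$I_i$ be the block of length $2^i\ell_k$ containing $I$. If $D$ meets the
$i$-th piece of $I$, then by (B$_k$) it meets at least $\kappa_k2^i$ of the
sub-blocks of length $\ell_k$ of $I_i$. Applying (A$_k$) to each of them we
get $|D\cap I_i|\geq\kappa_k^2|I_i|$. Therefore
$$
\sum_{i=1}^{M_k}\frac{|D\cap I_i|}{|I_i|}\geq\kappa_k^3M_k\geq k\ .
$$
On the other hand $1+|n|\leq2|I_i|$ for $n\in I_i$. As the lengths $|I_i|$
double, the sum of $1/|I_i|$ over the indices $i$ with $n\in I_i$ is at most
$4/(1+|n|)$. Hence $\sum_{n\in D}1/(1+|n|)\geq k/4$ for all large $k$, which
proves \eqref{eq:harmonic}.
\end{proof}

So the convergence in \eqref{eq:banach} has no rate valid for all systems of
positive entropy. This remains true if one gives up every other conclusion of
Corollary~\ref{cor:Z} and looks only at intervals centred at the origin.

\end{document}
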